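\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mt}{\widetilde{\mathcal M}_L}

\title{\bf Fully Discrete Approximation of the Critical Value and the
Mather Set without Minimizing Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $O(\tau+h/\tau)$ estimate of Camilli and
Mendico for the critical value of the fully--discrete Lax--Oleinik scheme
on the flat torus. The cost of one step, minimized against a viscosity
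solution, is differentiated with respect to the length of the step. The
derivative is read from the Hamilton--Jacobi equation, and no minimizing
curve is needed. Applying the estimate to small perturbations of the
Lagrangian, we then deduce their result that the mass-threshold
approximation recovers the whole Mather set. The Euler--Lagrange flow is
used in neither argument.

\medskip
\noindent\textbf{Key words:} Aubry--Mather theory; critical value;
Lax--Oleinik schemes; viscosity solutions; holonomic measures.\\
\noindent\textbf{2020 AMS:} 37J51; 49L25; 35F21; 65M15.
\end{abstract}

\section{Introduction}

For a Tonelli Hamiltonian $H$, there is exactly one constant $\alpha(H)$
for which
\begin{equation}\label{HJ}
H(x,Du)=\alpha(H)\qquad\text{in }\T^d
\end{equation}
has a viscosity solution. Its opposite is the least action of a closed
measure, and the minimizers determine the Mather set $\Mt$; see
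\cite{Mather,Mane,Fathi}. Discretizations of these objects are studied in
\cite{Gomes,CCG,BFZ,Su,CM1}.

Camilli and Mendico \cite{CM2} consider a Lax--Oleinik scheme with time
step $\tau$ on a grid of size $h$. Their theorem
\cite[Theorem~3.3]{CM2} states that its critical value satisfies
\begin{equation}\label{main}
\bigl|\bar L(h,\tau)+\alpha(H)\bigr|\le C\Bigl(\tau+\frac h\tau\Bigr).
\end{equation}
Their main application \cite[Corollary~6.8]{CM2} is that the points near
which some almost-minimizing discrete measure has mass above a threshold
approximate all of $\Mt$, at any fixed resolution.

The earlier proofs of such estimates rest on the Lagrangian dynamics. The
proof in \cite{CM2}, which follows Bouillard, Faou and Zavidovique
\cite{BFZ}, compares the scheme with the Lax--Oleinik semigroup. It bounds
the velocity and the acceleration of minimizing curves, and then iterates
the one-step error. When only time is discretized, Su and Thieullen
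\cite{Su} compare the discrete action with the minimal action of curves.
A shorter argument for that case, \cite[Lemma~3.11]{CM1}, uses a velocity
bound for discrete Mather measures and the invariance of continuous Mather
measures under the Euler--Lagrange flow. Invariance is also the basis of
the recovery of $\Mt$ in \cite{CM2}.

Here \eqref{main} is derived directly from \eqref{HJ}. Given a viscosity
solution $u$ and a point $y$, set
\[
U(t):=\min_{x\in\R^d}\Bigl\{u(x)+tL\Bigl(x,\frac{y-x}t\Bigr)\Bigr\}.
\]
At a minimizer the cost term provides a test function for $u$. Its
derivative in $t$ is $-H$, evaluated within $O(t)$ of the gradient of that
test function. Hence $U'(t)=-\alpha(H)+O(t)$. One integration, a rounding
to the grid and the maximum principle give \eqref{main}, with explicit
constants.

The approximation of $\Mt$ is then a consequence of \eqref{main}. To find
an almost-minimizing measure that charges a given region, we lower $L$
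slightly there and take an exact discrete minimizer. The opposite
perturbation excludes regions far from $\Mt$. This replaces the projection
of the flow onto the grid, the construction of a Mather measure of full
support, and the passage to the limit in discrete measures. It also shows
that the action tolerance may be any positive multiple of $\tau+h/\tau$,
whereas \cite{CM2} asks for a sufficiently large one.

The tools are classical. Differentiating a minimum in this way is standard
for the Hopf--Lax formula and for Moreau--Yosida approximations
\cite[Section~3.1]{AGS}. That test functions from below satisfy a convex
equation with equality is due to Barron and Jensen \cite{BJ}. The
description of Mather measures through perturbations of $L$ goes back to
Ma\~n\'e \cite{Mane} and is an instance of Danskin's principle
\cite{Danskin}; see also \cite{TZ}. The comparison with a step at rest,
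the rounding, and the final covering by balls are as in \cite{CM2}. Our
contribution is to combine these tools so as to remove the dynamics from
both proofs. We do not revisit the results of \cite[Section~5]{CM2} on
exact discrete Mather sets.

Section~2 fixes the continuous setting, and Section~3 proves \eqref{main}.
Section~4 applies it to perturbed Lagrangians. The approximation of the
Mather set is obtained in Section~5.

\section{Preliminaries on the Continuous Problem}

Let $\T^d=\R^d/\Z^d$ and $X:=\T^d\times\R^d$. Functions on $\T^d$ are
identified with periodic functions on $\R^d$. The Hamiltonian
$H\in C^2(X)$ is Tonelli: $D^2_{pp}H>0$ and $H$ is superlinear in $p$. Its
Legendre transform $L$ has the same properties in $v$, and
\begin{equation}\label{legendre}
p=D_vL(x,v)\iff v=D_pH(x,p)\iff L(x,v)+H(x,p)=p\cdot v.
\end{equation}
We write $\alpha:=\alpha(H)$. A probability measure $\mu$ on $X$ with
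finite first moment is \emph{closed} if
$\int v\cdot D\varphi(x)\,d\mu=0$ for all $\varphi\in C^1(\T^d)$.

We take for granted the two facts that define the continuous objects.
First, \eqref{HJ} has a Lipschitz viscosity solution \cite{LPV,Fathi}; we
fix one and call it $u$. Second, and this is needed only from Section~4
on,
\begin{equation}\label{closed}
\min_{\mu\text{ closed}}\int_X L\,d\mu=-\alpha;
\end{equation}
see \cite{FS,DFIZ}. The minimizers are the \emph{Mather measures}, and
$\Mt$ is the closure of the union of their supports.

Choose, in this order, $A,R,M>0$ such that for every $x$
\begin{equation}\label{const}
\begin{aligned}
&L(x,v)\ge-A\ \text{ for all }v,\qquad L(x,v)\le A &&\text{for }|v|\le1,\\
&L(x,v)>A+2A|v| &&\text{for }|v|>R,\\
&|D_xL(x,v)|\le M,\quad |D_vL(x,v)|\le M &&\text{for }|v|\le R+\sqrt d.
\end{aligned}
\end{equation}
Then $|H(x,0)|\le A$, and testing \eqref{HJ} with constants at the extrema
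of $u$ gives $|\alpha|\le A$. Moreover,
\begin{equation}\label{level}
H(x,p)=\alpha\quad\Longrightarrow\quad |p|\le2A,\quad |D_pH(x,p)|\le R.
\end{equation}
Indeed, $p\cdot v\le\alpha+L(x,v)\le2A$ for $|v|\le1$, and $v=D_pH(x,p)$
satisfies $L(x,v)=p\cdot v-\alpha\le A+2A|v|$. Since \eqref{HJ} holds
almost everywhere, $u$ is $2A$-Lipschitz.

The next lemma is well known; part (i) is the observation of \cite{BJ}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] If $\varphi$ is $C^1$ and $u-\varphi$ has a local minimum at
$x$, then $H(x,D\varphi(x))=\alpha$.
\item[(ii)] Every Mather measure is supported in $\{|v|\le R\}$. In
particular, $\Mt$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_k\to u$ be mollifications of $u$. Then $|Du_k|\le2A$, and Jensen's
inequality gives $H(x,Du_k(x))\le\alpha+\omega_k$ everywhere, with
$\omega_k\downarrow0$.

(i) Subtracting $|\cdot-x|^2$ from $\varphi$, we may assume that the
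minimum is strict. Then $u_k-\varphi$ has local minima $x_k\to x$, where
$D\varphi=Du_k$. Hence $H(x,D\varphi(x))\le\alpha$. The opposite
inequality is the supersolution property.

(ii) The function $L+\alpha-v\cdot Du_k$ is bounded below both by
$-\omega_k$ and by $L-A-2A|v|$, and it has integral zero against a Mather
measure $\mu$. Thus $\int(L-A-2A|v|)_+\,d\mu\le\omega_k\to0$, and
\eqref{const} applies.
\end{proof}

\section{The Fully--Discrete Critical Value}

Let $\tau>0$, $1/h\in\mathbb N$ and $\mathcal G_h:=h\Z^d/\Z^d$. For
$\phi:\mathcal G_h\to\R$, define
\[
(T_{h,\tau}\phi)(y):=\min_{x\in h\Z^d}
\Bigl\{\phi(x)+\tau L\Bigl(x,\frac{y-x}\tau\Bigr)\Bigr\},
\qquad y\in h\Z^d.
\]
This is the operator of \cite{CM2}, where the lattice point $x$ is written
as $x_i-\ell$, with a node $x_i\in[0,1)^d$ and a winding label
$\ell\in\Z^d$. The labeled transitions correspond bijectively to the
points $(x,v)$ of
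\[
X_{h,\tau}:=\mathcal G_h\times\tfrac h\tau\Z^d\subset X.
\]
We regard $(x,v)$ as an edge from $x$ to $x+\tau v$, of weight
$\tau L(x,v)$. For completeness we include the solution of the associated
min--plus eigenvalue problem, which is classical \cite{Karp,BCOQ}.

\begin{proposition}\label{prop:eigen}
There is a unique $\bar L(h,\tau)\in\R$ for which
\begin{equation}\label{eigen}
T_{h,\tau}u_{h,\tau}=u_{h,\tau}+\tau\bar L(h,\tau)
\end{equation}
has a solution $u_{h,\tau}:\mathcal G_h\to\R$. For every
$\phi:\mathcal G_h\to\R$,
\begin{equation}\label{maxprinciple}
\min_{\mathcal G_h}(T_{h,\tau}\phi-\phi)\le\tau\bar L(h,\tau)
\le\max_{\mathcal G_h}(T_{h,\tau}\phi-\phi).
\end{equation}
\end{proposition}

\begin{proof}
Any two nodes, equal or not, are joined by an edge of least weight. Hence
some simple cycle has least mean weight. Call this mean
$\tau\bar L(h,\tau)$, and let $x_*$ be a node of the cycle. After
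subtracting $\tau\bar L(h,\tau)$ from all weights, no closed path is
negative. The least weight $u_{h,\tau}(y)$ of a nonempty path from $x_*$
to $y$ is therefore finite, and $u_{h,\tau}(x_*)=0$. Separating the last
edge of a path gives \eqref{eigen}.

If $u_{h,\tau}-\phi$ attains its maximum $c$ at $y$, then
$T_{h,\tau}u_{h,\tau}\le T_{h,\tau}\phi+c$. At $y$ this is the upper bound
in \eqref{maxprinciple}. A minimum point gives the lower bound. Uniqueness
follows by taking for $\phi$ a solution with another constant.
\end{proof}

We can now prove \eqref{main}.

\begin{theorem}\label{thm:critical}
For $0<h\le\tau\le1$,
\[
-\frac{RM}2\,\tau\;\le\;\bar L(h,\tau)+\alpha(H)\;\le\;
\frac{RM}2\,\tau+2\sqrt d\,(A+M)\,\frac h\tau .
\]
In particular, \eqref{main} holds with $C$ depending only on $A,R,M,d$.
\end{theorem}

\begin{proof}
Fix $y\in h\Z^d$. For $0<t\le1$ set
\[
F(t,x):=u(x)+tL\Bigl(x,\frac{y-x}t\Bigr),\qquad
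U(t):=\min_{x\in\R^d}F(t,x).
\]
Let $x$ be a minimizer and $v:=(y-x)/t$. The inequality $F(t,x)\le F(t,y)$
gives $L(x,v)\le A+2A|v|$, so $|v|\le R$. Thus
$U(t)=\min_{|\xi|\le R}\{u(y-t\xi)+tL(y-t\xi,\xi)\}$, which shows that $U$
extends to a Lipschitz function on $[0,1]$ with $U(0)=u(y)$.

Put $p:=D_vL(x,v)$. Since $x$ minimizes $F(t,\cdot)$,
Lemma~\ref{lem:basic}(i) gives
\[
H\bigl(x,\,p-tD_xL(x,v)\bigr)=\alpha .
\]
On the other hand, $U\le F(\cdot,x)$ with equality at $t$. So, if $U$ is
differentiable at $t\in(0,1)$,
\[
U'(t)=\partial_tF(t,x)=L(x,v)-p\cdot v=-H(x,p).
\]
The two momenta in these formulas differ by at most $Mt$. At both of them
the convex function $H(x,\cdot)$ has gradient of norm at most $R$, by
\eqref{level} and \eqref{legendre}. Hence $|U'(t)+\alpha|\le RMt$ almost
everywhere, and
\begin{equation}\label{time}
|U(\tau)-u(y)+\tau\alpha|\le\tfrac12RM\tau^2 .
\end{equation}

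Now move a minimizer of $F(\tau,\cdot)$ to a nearest point of $h\Z^d$. The
position changes by at most $\sqrt d\,h$, and the velocity by at most
$\sqrt d\,h/\tau\le\sqrt d$. Therefore
\begin{equation}\label{space}
0\le(T_{h,\tau}u)(y)-U(\tau)\le(2A+\tau M+M)\sqrt d\,h .
\end{equation}
Insert \eqref{time} and \eqref{space} in \eqref{maxprinciple}, with
$\phi=u|_{\mathcal G_h}$, and divide by $\tau$.
\end{proof}

\begin{remark}
One more classical fact, not used elsewhere in this paper, improves the
rate. The solution $u$ is semiconcave \cite{CS,Fathi}: for some $\lambda$,
$u(x+\xi)+u(x-\xi)-2u(x)\le\lambda|\xi|^2$ for all $x,\xi$. If $x$
minimizes $F(\tau,\cdot)$, the cost term has Hessian $O(1/\tau)$ within
distance $\sqrt d\,h$ of $x$. So, for $|\xi|\le\sqrt d\,h$,
\[
F(\tau,x+\xi)-F(\tau,x)\le F(\tau,x+\xi)+F(\tau,x-\xi)-2F(\tau,x)
\le C'h^2/\tau .
\]
Using this in \eqref{space} gives
$|\bar L(h,\tau)+\alpha|\le C''(\tau+h^2/\tau^2)$. The last term cannot be
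improved: for $d=1$, $L=\frac12(v-1)^2$ and
$\tau/h\in\frac12+\mathbb N$, one has $\alpha=0$ and
$\bar L(h,\tau)=h^2/(8\tau^2)$. Consistency estimates for related schemes
that minimize over grid nodes can be found in \cite{CFT}.
\end{remark}

\section{Holonomic Measures and Perturbed Lagrangians}

\begin{definition}
A probability measure $\nu$ on $X_{h,\tau}$ is \emph{holonomic} if
\[
\int\bigl(\phi(x+\tau v)-\phi(x)\bigr)\,d\nu=0
\qquad\text{for all }\phi:\mathcal G_h\to\R .
\]
For $\varepsilon\ge0$, let $\mathcal H^\varepsilon_{h,\tau}$ be the set of
holonomic $\nu$ with $\int L\,d\nu\le\bar L(h,\tau)+\varepsilon$.
\end{definition}

By \eqref{eigen},
$u_{h,\tau}(x+\tau v)-u_{h,\tau}(x)\le\tau\bigl(L(x,v)-\bar L(h,\tau)\bigr)$
on $X_{h,\tau}$. Integrating this, and using the uniform measure on the
optimal cycle of Proposition~\ref{prop:eigen} for equality, we obtain
\begin{equation}\label{LP}
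\bar L(h,\tau)=\min_{\nu\text{ holonomic}}\int L\,d\nu .
\end{equation}

From now on we consider parameters such that
\begin{equation}\label{param}
e_n:=\tau_n+\frac{h_n}{\tau_n}\to0,\qquad 0\le\varepsilon_n\to0,
\end{equation}
and write $\bar L_n:=\bar L(h_n,\tau_n)$ and
$\mathcal H_n:=\mathcal H^{\varepsilon_n}_{h_n,\tau_n}$. For a continuous
$f:X\to[0,1]$, set
\[
I(f):=\sup_{\mu\text{ Mather}}\int f\,d\mu,\qquad
I_n(f):=\sup_{\nu\in\mathcal H_n}\int f\,d\nu .
\]

\begin{proposition}\label{prop:perturb}
Assume \eqref{param}. Let $f:X\to[0,1]$ be smooth and equal to a constant
outside a compact set.
\begin{itemize}
\item[(i)] If $I(f)=0$, then $I_n(f)\to0$.
\item[(ii)] If $I(f)>0$, and $\varepsilon_n\ge ce_n$ for some $c>0$ and
all large $n$, then $\liminf_nI_n(f)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $s$ in a small interval $[0,s_0]$, the Lagrangians $L^s:=L-sf$ are
Tonelli and satisfy \eqref{const} with a common choice of $A,R,M$. Let
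$\alpha^s$ and $\bar L^s_n$ be their critical values.
Theorem~\ref{thm:critical} gives $C>0$ such that, for all large $n$,
\begin{equation}\label{uniform}
|\bar L^s_n+\alpha^s|\le Ce_n\qquad\text{for every }s\in[0,s_0].
\end{equation}

(i) Fix $s\in(0,s_0]$ and a Mather measure $\mu^s$ of $L^s$. By
\eqref{LP}, every $\nu\in\mathcal H_n$ satisfies
$s\int f\,d\nu\le\bar L_n+\varepsilon_n-\bar L_n^s$. By \eqref{closed},
\[
-\alpha\le\int L\,d\mu^s=-\alpha^s+s\int f\,d\mu^s\le-\alpha+s .
\]
Together with \eqref{uniform}, these inequalities give
\[
\limsup_{n\to\infty}I_n(f)\le\frac{\alpha^s-\alpha}s\le\int f\,d\mu^s .
\]
By Lemma~\ref{lem:basic}(ii), all the $\mu^s$ are supported in the compact
set $\{|v|\le R\}$. Any limit point as $s\to0$ is closed and has action
$-\alpha$, so it is a Mather measure of $L$. Hence $\int f\,d\mu^s\to0$.

(ii) Choose a Mather measure $\mu$ with $a:=\int f\,d\mu>0$, and take
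$s:=4Ce_n/a$, which is at most $s_0$ for large $n$. Since
$-\alpha^s\le\int L^s\,d\mu=-\alpha-sa$, estimate \eqref{uniform} gives
$\bar L^s_n\le\bar L_n-sa/2$. Let $\nu^s$ and $\nu^0$ be holonomic
minimizers for $L^s$ and $L$. Then
\[
0\le\int L\,d\nu^s-\bar L_n\le s\Bigl(\int f\,d\nu^s-\frac a2\Bigr)\le s ,
\]
and in particular $\int f\,d\nu^s\ge a/2$. With
$\theta:=\min\{1,ca/(4C)\}$ we have $\theta s\le\varepsilon_n$. Thus
$\theta\nu^s+(1-\theta)\nu^0\in\mathcal H_n$, and $I_n(f)\ge\theta a/2$.
\end{proof}

\section{The Mass-Threshold Approximation}

Let $d_X$ be a product metric on $X$. We write $B_r(z)$ for its open balls
and $E_r$ for the open $r$-neighborhood of a set $E$. As in \cite{CM2},
fix a nonincreasing Lipschitz function $\kappa:[0,\infty)\to[0,1]$ equal
to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

\begin{definition}
For $r>0$ and $0<\delta\le1$, the \emph{mass-threshold set} is
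\[
\mathcal S_n^{r,\delta}:=\{z\in X:\ I_n(\kappa_{z,r})\ge\delta\},
\qquad
\kappa_{z,r}(w):=\kappa\bigl(d_X(z,w)/r\bigr).
\]
\end{definition}

This is the set $\mathcal S^{\varepsilon_n,r,\delta}_{h_n,\tau_n}$ of
\cite[Definition~6.2]{CM2}.

\begin{theorem}\label{thm:mather}
Assume \eqref{param} and fix $r>0$.
\begin{itemize}
\item[(i)] For each $\delta\in(0,1]$ there is $r'<r$ such that
$\mathcal S_n^{r,\delta}\subset(\Mt)_{r'}$ for all large $n$.
\item[(ii)] Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\varepsilon_n\ge c(\tau_n+h_n/\tau_n)$ for some $c>0$ and all
large $n$;
\item[(b)] there are $\nu_n\in\mathcal H_n$, for large $n$, converging
narrowly to a measure whose support is $\Mt$.
\end{itemize}
Then there is $\delta_r\in(0,1]$ such that
$\Mt\subset\mathcal S_n^{r,\delta_r}$ for all large $n$.
\end{itemize}
Consequently, under (a) or (b), the Kuratowski limits satisfy
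\[
\Mt\subset\liminf_{n\to\infty}\mathcal S_n^{r,\delta_r}
\subset\limsup_{n\to\infty}\mathcal S_n^{r,\delta_r}\subset(\Mt)_r .
\]
\end{theorem}

\begin{proof}
(i) Choose $\sigma\in(0,r/2)$ with $\kappa(1-2\sigma/r)\le\delta/2$, and
set $r':=r-\sigma$. Take a smooth $f:X\to[0,1]$ equal to $0$ on $\Mt$ and
to $1$ outside $(\Mt)_\sigma$. If $z\notin(\Mt)_{r'}$, then
$d_X(z,\cdot)\ge r-2\sigma$ on $(\Mt)_\sigma$, so
$\kappa_{z,r}\le\delta/2+f$ on $X$. By Proposition~\ref{prop:perturb}(i),
$I_n(\kappa_{z,r})\le\delta/2+I_n(f)<\delta$ for large $n$, uniformly in
such $z$.

(ii) Cover $\Mt$ by finitely many balls $B_{r/4}(z_k)$ with $z_k\in\Mt$.
Take smooth $f_k:X\to[0,1]$, supported in $B_{r/4}(z_k)$, with
$f_k(z_k)=1$. The open set $\{f_k>0\}$ meets the support of some Mather
measure, so $I(f_k)>0$. Hence
\[
\delta_r:=\frac12\min_k\,\liminf_{n\to\infty}I_n(f_k)>0,
\]
by Proposition~\ref{prop:perturb}(ii) in case (a), and by narrow
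convergence in case (b). If $z\in B_{r/4}(z_k)$, then $\kappa_{z,r}=1$ on
that ball, so $\kappa_{z,r}\ge f_k$. Therefore
$I_n(\kappa_{z,r})\ge\delta_r$ for all $z\in\Mt$ once $n$ is large.

The last assertion follows because the closure of $(\Mt)_{r'}$ is
contained in $(\Mt)_r$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:mather} contains Propositions~6.4 and~6.6 and
Corollary~6.8 of \cite{CM2}. The last two assume that $\varepsilon_n$
dominates the action gaps of a recovery sequence for a Mather measure of
full support, which is a case of (b). The explicit tolerance of
\cite[Remark~6.7]{CM2} is (a) with $c$ large. Here no recovery sequence
has to be built, and one may simply take
$\varepsilon_n=\tau_n+h_n/\tau_n$. As in \cite{CM2}, the threshold
$\delta_r$ depends on the Mather measures and is not explicit.
\end{remark}

\end{document}
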